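\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\bv}{\bm{v}}
\newcommand{\ba}{\bm{a}}
\newcommand{\lo}{\underline{v}}
\newcommand{\hi}{\overline{v}}
\newcommand{\irn}{\bar{\varphi}}

\title{A Short Proof that Myerson's Auction Is Optimal\\ for Constrained Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berzack, Oshman and Talgam-Cohen recently proved that a seller who values revenue and welfare gains nothing when buyers are subject to uncapped monotone constraints, such as a ban on overbidding. Myerson's auction stays optimal, and under natural strictness conditions every optimal auction is monotone and charges Myerson payments. Their proof rebuilds an arbitrary auction, one buyer at a time, by randomized measure-preserving rearrangements.

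We give a short, elementary proof of the full theorem, in which the given auction is never modified. We apply one lemma about convex hulls twice: to a buyer's equilibrium utility, and to the curve that defines ironing. The gap between a buyer's ironed virtual welfare and the seller's payoff from that buyer is then a sum of three nonnegative terms. This proves optimality, and the equality case gives the structure of optimal auctions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Myerson's theory of optimal auctions~\cite{Mye81} lets every type of buyer imitate every other type. Some buyers have fewer options. Their bids may be audited, or they may be unable to accept a chance of a loss or a temporary debt. A seller facing such buyers has fewer deviations to deter, and can run auctions that the classical theory excludes.

For example, take one item and one buyer who cannot overbid, with a value uniform on $[0,1]$. A bid below $1/2$ gets nothing and pays nothing. A bid in $[1/2,3/4)$ gets the item at price $1/2$. A bid $b\ge 3/4$ gets the item with probability $1/2$ and pays $(1-b)/2$. Truthful bidding gives type $v$ the utility $\max\{v-1/2,0\}$, and no lower bid gives more. So this auction is truthful, although its allocation is not monotone and its payments are not Myerson's.

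Berzack, Oshman and Talgam-Cohen~\cite{BOT26} showed that for a broad class of constraints and objectives, these additional auctions never help the seller. The obstacle is ironing. Ironed virtual welfare bounds virtual welfare for \emph{monotone} allocation rules, and with irregular distributions it can fail to do so for other rules. Most of the proof in~\cite{BOT26} therefore goes into converting an arbitrary auction into a monotone one while preserving feasibility and incentives. Can this conversion be avoided?

\subsection{Our Contribution}

We show that it can, and obtain a short proof of the following result.

\begin{mainthm}[{\cite[Main Theorem~1]{BOT26}}, informal; see Theorem~\ref{thm:main}]
Let buyers with independent, possibly irregular, value distributions be subject to uncapped monotone constraints. If the seller's objective is revenue-aligned, then maximizing ironed virtual welfare with Myerson payments is optimal. Apart from degenerate objectives, all optimal auctions are monotone, and if revenue has positive weight they all charge Myerson payments.
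\end{mainthm}

We prove the formal statement~\cite[Theorem~4.2]{BOT26} with no added assumptions. It covers non-truthful equilibria, lotteries, multi-stage outcomes, multiple units and seller costs. The only tools are Fubini's theorem and basic facts about monotone and convex functions of one variable. We do not need the threshold payment bound, the rearrangement inequality, the disintegration of measures, or the induction over buyers used in~\cite{BOT26}. That paper also has separate results on consumer-aligned objectives, which we do not treat.

\subsection{Our Technique: One-Sided Supporting Lines}

In the example, the types above $3/4$ receive half a unit in expectation. Since they could buy a whole unit by underbidding, the seller must still leave them the utility they would have under a posted price of $1/2$. In general, a seller who delivers the allocation $x$ owes at least the information rent of a monotone rule $y\ge x$. We apply ironing to $y$. This rule only measures rent and is never implemented, so it need not be feasible. To pass from $y$ back to $x$, we use the fact that ironed virtual values lie below values.

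Both facts come from one observation. A line that supports a function on just one side of a point still bounds the slope of the function's convex hull at that point. The option to underbid supports the buyer's utility on the right, and the monotonicity of the objective supports the ironing curve on the left.

\subsection{Related Work}

\paragraph{The no-overbidding constraint.}
Moore~\cite{Moo84} showed that downward incentive constraints suffice for one buyer with finitely many types, and asked about several buyers. Further single-agent sufficiency theorems are due to Celik~\cite{Cel06} and Yang~\cite{Yan21}. Kr\"ahmer and Strausz~\cite{KS25} characterized one-directional incentive compatibility on a continuum of types by a lower bound on rents in terms of the monotone envelope of the allocation. Our Lemma~\ref{lem:rent} is a version of their bound, and the idea of measuring rent by a monotone majorant is not ours. The general model, the theorem, and the only earlier proof at this generality that we know of are from~\cite{BOT26}.

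\paragraph{Related techniques.}
The closest argument is that of Yoon~\cite{Yoo26}, who answered Moore's question for single-item revenue with finitely many types. Yoon writes a linear program using the monotone envelope, and matches its dual to the dual of Myerson's program through a triangular matrix decomposition. One step of that proof, inequality~(A7), is the discrete, weak form of our Lemma~\ref{lem:below}. The continuous case is left open there.

Thus both of our bounds have precedents. We add their common derivation from Lemma~\ref{lem:hull} and the identity~\eqref{eq:gap}, which combines them with no dual construction or discretization. Together with the strict form of Lemma~\ref{lem:below}, this identity also gives the conclusions about \emph{every} optimal auction. Ironing is due to Myerson~\cite{Mye81}; Hartline and Roughgarden~\cite{HR08} apply it to objectives other than revenue.

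\subsection{Paper Organization}

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:overview} outlines the argument for revenue. Section~\ref{sec:revenue} proves the theorem, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:classical} proves the two classical lemmas that we use.

\section{The Model}\label{sec:model}

We work in the model of~\cite{BOT26}, with lighter notation.

\subsection{Auction Preliminaries}

\paragraph{Auction settings.}
There are $n$ buyers and $m$ identical units. The per-unit values $v_i\sim F_i$ are independent, and $F_i$ has a density $f_i$ that is positive almost everywhere (a.e.) on its support $[\lo_i,\hi_i]\subseteq\R_{\ge0}$. Hence $F_i$ is a continuous increasing bijection from the support to $[0,1]$, and its null sets there are the Lebesgue null sets. The feasible allocations form any set $\Omega\subseteq\{0,\dots,m\}^n$ containing $\bm 0$.

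\paragraph{Auction mechanisms.}
Buyer $i$ submits a bid in $[\lo_i,\hi_i]$. An auction maps the bids and an independent random seed $r$ to a schedule of units and payments for each buyer. The total allocations form a vector in $\Omega$, and payments are nonnegative. An outcome is \emph{one-shot} if its schedule has a single step.

When the buyers use strategies $\beta_i$ mapping values to bids, let $X_i(\bv,r)$ and $P_i(\bv,r)$ be buyer $i$'s total allocation and payment at the \emph{value} profile $\bv$. These functions are assumed measurable. Their interim versions are
\[
x_i(v_i)=\E_{\bv_{-i},r}[X_i(\bv,r)],\qquad p_i(v_i)=\E_{\bv_{-i},r}[P_i(\bv,r)].
\]
They are indexed by the true value, whether or not $\beta_i$ is truthful. The auction is \emph{monotone-a.e.}\ if each $x_i$ is nondecreasing on a set of full measure.

\paragraph{Seller's objective.}
A \emph{revenue-aligned} objective consists of a nondecreasing function $\omega:\R_{\ge0}\to\R_{\ge0}$, a weight $\rho\ge0$, and a cost function $c:\mathbb N\to\R_{\ge0}$. The payoff of an auction $\A$ is
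\[
\E[\A]=\sum_{i}\E\big[\omega(v_i)x_i(v_i)+\rho\,p_i(v_i)\big]-\E\Big[c\Big(\sum_i X_i\Big)\Big].
\]

\subsection{Uncapped Monotone Constraints}

A bid $b$ of buyer $i$, together with the other buyers' play, induces a distribution $S$ over buyer $i$'s outcomes. The buyer's \emph{constraint} specifies which pairs $(S,b)$ are \emph{acceptable} to each type $v$. An acceptable pair gives the usual quasilinear utility, $v$ times the expected allocation minus the expected payment. An unacceptable pair gives $-\infty$. A \emph{UM constraint} has two properties.
\begin{itemize}
\item It is \emph{monotone}: a pair acceptable to $v$ is acceptable to every $v'\ge v$.
\item It is \emph{uncapped}: the pair $(S,v)$ is acceptable to $v$ whenever $S$ almost surely yields a one-shot outcome with nonnegative quasilinear utility for $v$.
\end{itemize}

Every auction comes with a Bayesian Nash equilibrium, in which each type best-responds under this constrained utility. The equilibrium must be \emph{individually rational} (IR), giving each type nonnegative interim utility. An auction is \emph{optimal} if its payoff is maximal among all such auctions and equilibria. It is \emph{BIC} if its equilibrium is truthful. It is \emph{U-DSIC} if truthful bidding is a dominant strategy even under the unconstrained quasilinear utility.

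\section{Technical Overview}\label{sec:overview}

Consider the revenue objective and fix a buyer. Let $U=vx-p$ be the buyer's equilibrium utility, $\varphi=v-(1-F)/f$ the virtual value, and $\irn$ its ironing. We find a nondecreasing $y\ge x$ with $U(v)\ge\int_{\lo}^v y$, and we show that $\irn(v)<v$ a.e. Then
\[
\E[U]\;\ge\;\E[(v-\varphi)\,y]\;\ge\;\E[(v-\irn)\,y]\;\ge\;\E[(v-\irn)\,x].
\]
The first step is Fubini's theorem, the second is ironing applied to $y$, and the third holds pointwise. Subtracting from $\E[vx]$ gives $\E[p]\le\E[\irn x]$. This is Myerson's revenue bound, now with no monotonicity assumption on $x$. Equality forces $x=y$ and $U(v)=\int_{\lo}^v y$ a.e., which are monotonicity and the payment identity.

\section{Revenue-Aligned Objectives}\label{sec:revenue}

The \emph{convex hull} of a real function $G$ that is bounded below on an interval is the greatest convex function $C\le G$. We use the following standard facts. In the interior, the one-sided derivatives $C'_-$ and $C'_+$ are finite and nondecreasing, agree outside a countable set, and integrate to the increments of $C$. If $G$ is continuous and the interval is compact, then $C$ is absolutely continuous, equals $G$ at the endpoints, and is affine near every point where $C<G$.

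\subsection{The Ironed-Virtual-Welfare Maximizer}

We omit the index $i$ when discussing a single buyer.

\begin{definition}[Virtual values and ironing]\label{def:iron}
Let
\[
w(v)=\omega(v)+\rho v,\qquad \varphi(v)=w(v)-\rho\,\frac{1-F(v)}{f(v)}.
\]
Define $H$ on $[0,1]$ by $H(F(v))=\int_{\lo}^v\varphi(z)f(z)\,dz$, and let $\Psi$ be its convex hull. The \emph{ironed virtual value} is $\irn(v)=\Psi'_+(F(v))$.
\end{definition}

The functions $w$ and $\irn$ are nondecreasing, $H$ is continuous, and $\varphi$ and $\irn$ are integrable under $F$. The next lemma is classical, as is Lemma~\ref{lem:candidate} below. Both are proved in Appendix~\ref{app:classical}.

\begin{lemma}\label{lem:iron}
Let $y:(\lo,\hi)\to[0,m]$ be nondecreasing, and let $Y(v)=\int_{\lo}^v y(z)\,dz$. Then
\[
\rho\,\E[Y]=\E[(w-\varphi)y]\qquad\text{and}\qquad \E[(\irn-\varphi)y]\ge0 .
\]
The inequality is tight if $y(v)$ depends on $v$ only through $\irn(v)$.
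\end{lemma}

The \emph{ironed virtual welfare} of $\ba\in\Omega$ is $W(\bv,\ba)=\sum_i\irn_i(v_i)a_i-c(\sum_i a_i)$. Suppose that $\bv$ and $\bv'$ differ only in coordinate $i$, that $\ba$ maximizes $W(\bv,\cdot)$, and that $\ba'$ maximizes $W(\bv',\cdot)$. Adding the two optimality inequalities gives
\begin{equation}\label{eq:exchange}
\big(\irn_i(v_i')-\irn_i(v_i)\big)\,(a_i'-a_i)\ge0 .
\end{equation}

\begin{definition}[The auction $\A^*$]\label{def:candidate}
On bids $\bv$, the one-shot auction $\A^*$ selects the maximizer $\bm X^*(\bv)$ of $W(\bv,\cdot)$ over $\Omega$, breaking ties by a fixed order.\footnote{At the top of the support set $\irn(\hi)=\Psi'_-(1)$, which is finite by Lemma~\ref{lem:below}. At the bottom, $\irn(\lo)$ may be $-\infty$. A buyer with such a bid gets nothing, and we maximize over the remaining allocations with $0\cdot(-\infty)=0$. This concerns a null set of profiles and preserves monotonicity.} It charges
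\[
P_i^*(\bv)=v_iX_i^*(\bv)-\int_{\lo_i}^{v_i}X_i^*(z,\bv_{-i})\,dz .
\]
\end{definition}

\begin{lemma}\label{lem:candidate}
The auction $\A^*$ is monotone and U-DSIC, with nonnegative payments. Under uncapped constraints, truthful bidding is an IR equilibrium, and $\E[\A^*]=\E[\max_{\ba\in\Omega}W(\bv,\ba)]$.
\end{lemma}

We can now state the theorem in full.

\begin{theorem}[{\cite[Theorem~4.2]{BOT26}}]\label{thm:main}
Suppose that every buyer has a UM constraint and that the objective is revenue-aligned.
\begin{enumerate}
\item The one-shot, U-DSIC auction $\A^*$ is optimal.
\item If $\rho>0$ or $\omega$ is strictly increasing, then every optimal auction is monotone-a.e.
\item If $\rho>0$, then every optimal auction, BIC or not, satisfies
\begin{equation}\label{eq:payment}
p_i(v_i)=v_i\,x_i(v_i)-\int_{\lo_i}^{v_i}x_i(z)\,dz
\end{equation}
for every buyer $i$ and a.e.\ $v_i$.
\end{enumerate}
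\end{theorem}

When $\rho=0$, the auction $\A^*$ still satisfies~\eqref{eq:payment}, but other optimal BIC auctions need not. For instance, giving one item for free to a single buyer with values in $[1,2]$ maximizes welfare.

\subsection{Two Bounds from One Lemma}

\begin{lemma}[One-sided support]\label{lem:hull}
Let $G$ be a real function that is bounded below on an interval, with convex hull $C$. Let $s$ be an interior point and let $k\in\R$.
\begin{enumerate}
\item[(a)] If $G(t)\ge G(s)+k(t-s)$ for all $t\ge s$, then $C'_+(s)\ge k$.
\item[(b)] If $G(t)\ge G(s)+k(t-s)$ for all $t\le s$, then $C'_-(s)\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose that $k>C'_+(s)$, and let $\ell(t)=C(s)+k(t-s)$. For $t\ge s$ we have $\ell(t)\le G(t)$, by the hypothesis and $C(s)\le G(s)$. For $t\le s$, convexity gives
\[
\ell(t)\le C(s)+C'_+(s)(t-s)\le C(t)\le G(t).
\]
So $\ell$ is a convex function below $G$, and hence $\ell\le C$. Since $\ell(s)=C(s)$, this gives $C'_+(s)\ge k$, a contradiction. Part (b) follows by the reflection $t\mapsto -t$.
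\end{proof}

We apply part (a) to a buyer's utility. This is the only place where we use the incentives in a competing auction.

\begin{lemma}[Rent bound]\label{lem:rent}
Fix any auction and a buyer with a monotone constraint, and let $U(v)=vx(v)-p(v)$. There is a nondecreasing $y:(\lo,\hi)\to[0,m]$ such that for all $v\in(\lo,\hi)$,
\[
y(v)\ge x(v)\qquad\text{and}\qquad U(v)\ge\int_{\lo}^v y(z)\,dz .
\]
\end{lemma}

\begin{proof}
By IR, the equilibrium bid of each type $z$ is acceptable to $z$, and $U(z)\ge0$. By independence, this bid induces the same outcome distribution whichever type places it. It is therefore acceptable to every $v\ge z$, and the equilibrium condition gives
\[
U(v)\ge vx(z)-p(z)=U(z)+x(z)(v-z)\qquad\text{for all }v\ge z .
\]
Let $C$ be the convex hull of $U$, so that $0\le C\le U$. Lemma~\ref{lem:hull}(a) gives $C'_+\ge x$ on $(\lo,\hi)$. Hence $y=\min\{C'_+,m\}$ is nondecreasing and at least $x$. For $\lo<s<v<\hi$ we have $U(v)\ge C(v)-C(s)\ge\int_s^v y(z)\,dz$. Now let $s\downarrow\lo$.
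\end{proof}

We apply part (b) to the curve $H$. This step involves only the distribution and the objective.

\begin{lemma}[Ironed virtual value bound]\label{lem:below}
We have $\irn\le w$ a.e. If $\rho>0$, then $\irn<w$ a.e.
\end{lemma}

\begin{proof}
For a.e.\ $v\in(\lo,\hi)$, the function $F$ has a finite derivative at $v$ and $\Psi$ is differentiable at $F(v)$. Fix such a $v$. The difference quotients of $F$ at $v$ are bounded, so there is $L\in(0,\infty)$, depending on $v$, with $F(v)-F(z)\le L(v-z)$ for all $z\in[\lo,v]$. Put $k=w(v)-\rho(1-F(v))/L$. Since $w$ and $F$ are nondecreasing, every $z\in[\lo,v]$ satisfies
\begin{align*}
H(F(v))-H(F(z))&=\int_z^v w(t)f(t)\,dt-\rho\int_z^v\big(1-F(t)\big)\,dt\\
&\le w(v)\big(F(v)-F(z)\big)-\rho\big(1-F(v)\big)(v-z)\\
&\le k\,\big(F(v)-F(z)\big).
\end{align*}
Lemma~\ref{lem:hull}(b), with $G=H$ and $s=F(v)$, gives $\irn(v)\le k$. Finally, $k\le w(v)$, strictly if $\rho>0$.
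\end{proof}

\subsection{Optimality and Monotonicity}

\begin{proposition}\label{prop:bound}
In any auction, a buyer with a monotone constraint satisfies
\[
\E[\omega x+\rho p]\le\E[\irn x].
\]
If $\rho>0$ and equality holds, then $x$ is nondecreasing on a set of full measure and~\eqref{eq:payment} holds a.e.
\end{proposition}

\begin{proof}
Take $U$ and $y$ from Lemma~\ref{lem:rent}, and let $Y(v)=\int_{\lo}^v y(z)\,dz$. We have $\omega x+\rho p=wx-\rho U$, and $\rho\,\E[Y]=\E[(w-\varphi)y]$ by Lemma~\ref{lem:iron}. Therefore
\begin{equation}\label{eq:gap}
\E[\irn x]-\E[\omega x+\rho p]
=\rho\,\E[U-Y]+\E[(\irn-\varphi)y]+\E[(w-\irn)(y-x)].
\end{equation}
The first term on the right is nonnegative by Lemma~\ref{lem:rent}, the second by Lemma~\ref{lem:iron}, and the third by Lemmas~\ref{lem:rent} and~\ref{lem:below}. This proves the inequality.

Now let $\rho>0$ and suppose that all three terms vanish. The first gives $U=Y$ a.e. The third gives $x=y$ a.e., because $w>\irn$ a.e. Thus $x$ agrees a.e.\ with a nondecreasing function, and $vx(v)-p(v)=\int_{\lo}^v x(z)\,dz$ for a.e.\ $v$.
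\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\A$ be any auction, with equilibrium allocation $\bm X(\bv,r)\in\Omega$. Sum Proposition~\ref{prop:bound} over the buyers and subtract the expected cost. With Lemma~\ref{lem:candidate}, this gives
\begin{equation}\label{eq:chain}
\E[\A]\;\le\;\E\big[W(\bv,\bm X(\bv,r))\big]\;\le\;\E\Big[\max_{\ba\in\Omega}W(\bv,\ba)\Big]\;=\;\E[\A^*],
\end{equation}
which proves item~1.

If $\A$ is optimal, both inequalities in~\eqref{eq:chain} are tight. Tightness of the first means that Proposition~\ref{prop:bound} holds with equality for every buyer. This proves items~2 and~3 for $\rho>0$.

It remains to prove item~2 when $\rho=0$ and $\omega$ is strictly increasing. Then $\varphi_i=\omega$, so $H_i$ is strictly convex, $\Psi_i=H_i$, and $\irn_i$ is strictly increasing. Tightness of the second inequality says that $\bm X(\bv,r)$ almost surely maximizes $W(\bv,\cdot)$. By Fubini's theorem there is a full-measure set $T_i\subseteq(\lo_i,\hi_i)$ such that, for each $v_i\in T_i$, this holds for a.e.\ $(\bv_{-i},r)$. For $v_i<v_i'$ in $T_i$, inequality~\eqref{eq:exchange} gives
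\[
X_i\big((v_i,\bv_{-i}),r\big)\le X_i\big((v_i',\bv_{-i}),r\big)\qquad\text{for a.e. }(\bv_{-i},r).
\]
Taking expectations yields $x_i(v_i)\le x_i(v_i')$.
\end{proof}

\begin{remark}
The same proof allows an unbounded support $[\lo_i,\infty)$, provided that $\E[w(v_i)]<\infty$. This condition keeps $H_i$ continuous on $[0,1]$ and the terms of~\eqref{eq:gap} finite, with terms multiplied by $\rho$ omitted when $\rho=0$.
\end{remark}

\section{Conclusion and Future Research Directions}\label{sec:conclusion}

The two halves of the UM assumption have separate roles in the proof. Monotonicity of the constraints makes an auction's own ironed virtual welfare an upper bound on its payoff. The uncapped property serves only to make the outcomes of $\A^*$ acceptable. So the upper bound also holds under capped monotone constraints, such as a public budget, although it may not be attained. It would be interesting to know whether adding a multiplier for the cap to~\eqref{eq:gap} gives a tight bound for some of the capped constraints that~\cite{BOT26} ask about.

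\appendix

\section{Deferred Proofs of the Classical Lemmas}\label{app:classical}

These arguments are essentially Myerson's~\cite{Mye81}. The acceptability check for $\A^*$ follows~\cite{BOT26}.

\begin{proof}[Proof of Lemma~\ref{lem:iron}]
By Fubini's theorem, $\rho\,\E[Y]=\rho\int_{\lo}^{\hi}(1-F(z))y(z)\,dz=\E[(w-\varphi)y]$.

For $t\in[0,m]$, the set $\{y>t\}$ is, up to an endpoint, an interval $(z_t,\hi)$ with $z_t\in[\lo,\hi]$. Since $F(v)$ is uniform on $[0,1]$ and $\Psi(1)=H(1)$,
\[
\E[(\irn-\varphi)y]=\int_0^m\E\big[(\irn-\varphi)\mathbf 1\{v>z_t\}\big]\,dt=\int_0^m(H-\Psi)\big(F(z_t)\big)\,dt\ge0 .
\]
If the last integrand is positive at some $t$, then $z_t$ is interior and $\Psi$ is affine near $F(z_t)$. So $\irn$ is constant near $z_t$, while $y\le t$ to the left of $z_t$ and $y>t$ to its right. This cannot happen when $y$ is a function of $\irn$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:candidate}]
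Fix $\bv_{-i}$ and write $g(z)=X_i^*(z,\bv_{-i})$. Because ties are broken by a fixed order, $g(z)$ depends only on $\irn_i(z)$. By~\eqref{eq:exchange}, $g$ is therefore nondecreasing. A buyer with value $v$ who bids $b$ instead of $v$ loses $\int_b^v(g(z)-g(b))\,dz\ge0$ in quasilinear utility, so $\A^*$ is U-DSIC.

Since $g$ is nonnegative and nondecreasing, $0\le P_i^*(\bv)\le v_iX_i^*(\bv)$. The outcome is one-shot, so truthful bidding is acceptable under any uncapped constraint and gives nonnegative utility. A constraint can only lower the utility of a deviation. Hence truthful bidding is an IR equilibrium.

Finally, the interim allocation $x_i$ is nondecreasing and is a function of $\irn_i$, and the interim utility is $U_i(v)=\int_{\lo_i}^v x_i(z)\,dz$. Lemma~\ref{lem:iron} with $y=x_i$ gives
\[
\E[\omega x_i+\rho p_i]=\E[wx_i]-\rho\,\E[U_i]=\E[\varphi_ix_i]=\E[\irn_ix_i].
\]
Summing over the buyers and subtracting the expected cost yields $\E[\A^*]=\E[W(\bv,\bm X^*(\bv))]$, as claimed.
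\end{proof}

\end{document}
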